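\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\G}{\Gamma}
\newcommand{\Ld}{\Lambda}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Almost diagonal holonomy of flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} Primary: 20H15;
Secondary: 20C10, 53C29, 57S17. \\
{\it Key words and phrases.} Bieberbach group, integral holonomy
representation, diagonal type, generalized Hantzsche-Wendt manifold.}

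\begin{document}

\begin{abstract}
Rossetti and Szczepa\'nski proved that flat $n$-manifolds with holonomy group
$\Z_2^{\,n-1}$ are of diagonal type. We extend their theorem to every holonomy
group $\Z_2^{\,k}$: the translation lattice has a diagonal subquotient of
corank at most $\max\{0,2(n-k)-3\}$. This is optimal for each value of $n-k$.
We also find the best possible corank, up to $o(n)$, for all $k\ge\log_2n+2$.
\end{abstract}

\maketitle

\section{Introduction}

The holonomy group of a closed flat $n$-manifold acts on the lattice $\Ld$ of
translations in its fundamental group. If the holonomy group is $\Z_2^{\,k}$,
then $k<n$, and this action can be diagonalized over $\Q$ but usually not over
$\Z$. For $k=n-1$ the manifolds are called {\it generalized Hantzsche-Wendt}
(GHW) manifolds, and Rossetti and Szczepa\'nski \cite[Theorem 3.1]{RS} proved
that in this case the action is diagonal over $\Z$.

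They also observed that their theorem fails for smaller $k$. Indeed, already
for holonomy $\Z_2^{\,2}$ there are indecomposable lattices of unbounded rank
(cf.\ \cite{BGR}). The closest positive result we know is that of Ha{\l}enda
\cite{Ha}: the lattice of a complex Hantzsche-Wendt manifold, where $n=2k+2$,
has a diagonal summand of half its rank.

Our aim is to show that the theorem of \cite{RS} is the first case of a
statement valid for all $k$. We prove (Theorem~\ref{main}) that in a suitable
basis of $\Ld$ all the holonomy matrices have the block form
\begin{equation}\label{form}
\left[\begin{array}{ccc}
* & * & * \\
0 & \mathrm{diag}(\pm1,\dots,\pm1) & * \\
0 & 0 & *
\end{array}\right],
\end{equation}
where the sizes of the first and last diagonal blocks add up to at most
$$\max\{0,\,2(n-k)-3\}.$$
Thus the failure of diagonality is bounded in terms of $n-k$ alone, however
large the dimension. In particular $\Ld$ is commensurable with a diagonal
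lattice, with indices bounded in terms of $n-k$, and for $k=n-2$ it can be
written down explicitly (Corollary~\ref{cons}). One cannot ask for a diagonal
direct summand instead, since $\Ld$ can be indecomposable for $k=n-2$ and every
$n\ge4$.

The bound is attained whenever $(4n-7)/5\le k\le n-2$ (Theorem~\ref{sharp}), so
it cannot be improved for any value of $n-k$. For smaller $k$ we do not
determine the best bound exactly, but we show that for all $k\ge\log_2n+2$ it
equals
$$\min\{2(n-k),\,n-k/2\}-o(n)$$
(Theorem~\ref{range}).

The proof attaches to the manifold a family of reducible quadratic forms over
$\F_2$, in such a way that a non-diagonal lattice forces linear relations among
them. For manifolds of diagonal type these forms are a known tool (cf.\
\cite{PS}, \cite{LPPS}). We study the relations by ear decompositions, an idea
used for product tensors by Lovitz and Petrov \cite{LP}. We also use an
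argument with principal minors from the theory of Bott manifolds (cf.\
\cite{MP}, \cite{Cho}). Free actions of $\Z_2^{\,k}$ on $n$-tori were studied
by Yal\c{c}{\i}n \cite{Ya}, who proved that $k\le n$. We claim no novelty for
this inequality, or for the facts about the case $k=n$ which we reprove along
the way.

The paper closes with some open problems.

\section{Preliminaries and Notations}\label{pn}

Throughout, $G$ is an elementary abelian $2$-group, regarded as a vector space
over $\F_2$ with dual $G^*$. Let $\Ld$ be a $G$-lattice of rank $n$ and
$V=\Ld\otimes\R$. An eigenvector $v$ has {\it type} $a\in G^*$ if
$gv=(-1)^{a(g)}v$ for all $g$. The lattice is {\it diagonal} if it has a basis
of eigenvectors, that is, if it is the sum of its isotypic sublattices. Direct
summands of diagonal lattices are diagonal. A sublattice is {\it primitive} if
the quotient by it is torsion-free.

\begin{definition}
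A {\it subquotient} of $\Ld$ is a lattice $\Ld_2/\Ld_1$, where
$\Ld_1\subseteq\Ld_2$ are primitive invariant sublattices. The {\it defect}
$\delta(\Ld)$ is $n$ minus the largest rank of a diagonal subquotient.
\end{definition}

Thus $\delta(\Ld)$ is the least total size of the two outer blocks in
(\ref{form}), and it vanishes exactly when $\Ld$ is diagonal. Let $r(g)$ be the
rank of $g-Id$ on $\Ld/2\Ld$. It is the number of blocks
$\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ in the integral
normal form of the involution $g$. From (\ref{form}) we get
\begin{equation}\label{rg}
r(g)\le\delta(\Ld).
\end{equation}

Let $X=\Hom(\Ld,\Z)$, and let $D$ be the sum of its isotypic sublattices. Then
$X/D$ is a finite $2$-group. The number
$$\mu(\Ld)=\dim_{\F_2}X/(D+2X)$$
is additive on direct sums and vanishes exactly on diagonal lattices. Fix a
basis $\ell_1,\dots,\ell_n$ of $D$ consisting of eigenvectors, of types
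$a_1,\dots,a_n$. Any subset of it which is independent modulo $2X$ spans a
primitive sublattice of $X$, and so defines a diagonal quotient of $\Ld$. Hence
$\delta\le\mu$. More generally, if $\Ld'\subseteq\Ld$ is primitive and
invariant, then
\begin{equation}\label{dmu}
\delta(\Ld)\le\mu(\Ld')+\rank(\Ld/\Ld').
\end{equation}

A Bieberbach group $\G$ with lattice $\Ld$ and holonomy group $G$ amounts to a
free affine action of $G$ on $T=V/\Ld$ in which no nonzero element is a
translation. We shall also need actions containing translations. By a {\it
subtorus} we mean a coset of a closed connected subgroup of $T$.

Let $G$ act affinely on $T$ and let $\ell\in X$ have type $a$. Then $G$ acts on
the target of $\ell:T\to\R/\Z$. If $a\ne0$, place the origin of this circle at
a fixed point of some reflection. Since $G$ is elementary abelian, the action
becomes
\begin{equation}\label{circle}
g\cdot x=(-1)^{a(g)}x+\tfrac12\alpha(g),\qquad\alpha\in G^*.
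\end{equation}
We define the quadratic form $q_\ell=\alpha(\alpha+a)$. Then $q_\ell(g)=1$
exactly when $g$ has no fixed point on the circle. If $q_\ell$ vanishes on a
subgroup, so does one of its factors, and that subgroup fixes $0$ or $\frac14$.
We write $q_i=q_{\ell_i}$ and call $q_1,\dots,q_n$ the {\it forms of the
action}.

We need some terminology for an arbitrary finite family $E$ of products
$\alpha\beta$ of linear forms on $G$. The {\it type} of $\alpha\beta$ is
$\alpha+\beta$. The forms of a given type make up a vector space, and a nonzero
form has only one type. We call $E$ {\it reduced} if its members of each type
are linearly independent; in particular they are nonzero. An action is {\it
reduced} if its forms are, and this does not depend on the choice of the
$\ell_i$.

For $S\subseteq E$ let $N(S)$ be the dimension of the span of $S$. A {\it
relation} is a subfamily with sum zero, and a {\it circuit} is a minimal
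nonempty relation. A family is {\it connected} if it cannot be divided into two
nonempty parts whose spans intersect trivially. Every family of nonzero forms
splits into connected components with independent spans. The components with
more than one member are its {\it blocks}, and each member of a block lies in a
circuit.

A {\it zero space} of $S$ is a subspace of $G$ on which all members of $S$
vanish. For a block $S$, let $N(S)-\eps(S)$ be the least codimension of a zero
space, and let $\eps(E)$ be the sum of $\eps(S)$ over the blocks of $E$. A
common zero $g$ of $E$ {\it meets} $S$ if the type of some member of $S$ is
nonzero at $g$. Otherwise all factors of members of $S$ vanish at $g$. A zero
is {\it regular} if it meets every nonempty relation.

\begin{lemma}\label{basic}
Let $G$ act affinely on $T$.

{\rm (i)} Every relation modulo $2X$ among the $\ell_i$ holds among the $q_i$.

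{\rm (ii)} A regular zero of the forms of the action has a fixed point in $T$.

{\rm (iii)} If $T$ has no proper invariant subtorus, the action is reduced.

{\rm (iv)} If the action is free, then $\dim G\le\dim T$.
\end{lemma}

\begin{proof}
(i) If $\gamma$ is a lift of $g$ to $V$, then $\gamma^2\in\Ld$ and
$q_\ell(g)\equiv\ell(\gamma^2)\pmod 2$.

(ii) Write the action of $g$ as $x\mapsto gx+s$. It has a fixed point if and
only if $s\in(Id-g)V+\Ld$, that is, $\ell(s)\in\Z$ for all $\ell\in X^g$. If
$g$ is a regular zero, the $q_i$ with $a_i(g)=0$ are independent. By (i) the
corresponding $\ell_i$ span a primitive sublattice, which must be $X^g$. For
these indices $q_i(g)=0$ means $\ell_i(s)\in\Z$.

(iii) Otherwise $q_\ell=0$ for a primitive eigenvector $\ell$, and some fibre
of $\ell$ is an invariant subtorus.

(iv) For primitive $\ell$, the subgroup $\ker\alpha$ in (\ref{circle})
preserves a fibre of $\ell$. Now use induction.
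\end{proof}

\section{Almost Diagonal Structure of the Holonomy}\label{structure}

The main result is the following.

\begin{theorem}\label{main}
Let $\G$ be a Bieberbach group of dimension $n$ with holonomy group
$\Z_2^{\,k}$ and translation lattice $\Ld$. Then
$$\delta(\Ld)\le\max\{0,\,2(n-k)-3\}.$$
\end{theorem}

The proof rests on a proposition and a lemma. The proposition concerns only
quadratic forms, and we prove it in Section~\ref{forms}.

\begin{prop}\label{key}
Let $E$ be a reduced family with at least one block. Then $\eps(E)\ge1$. If $E$
has no regular zero, the types of its members span a space of dimension at most
$N(E)+\eps(E)-2$.
\end{prop}

\begin{lemma}\label{transl}
Consider a free reduced action of $G=\Z_2^{\,k}$ on a torus $V/\Ld$ of
dimension $n\ge1$. Let $k'$ be the rank of the image of $G$ in
$\mathrm{GL}(\Ld)$, and let $\mu=\mu(\Ld)$.

{\rm (i)} If $\mu>0$, then $k<n$ and $\mu\le(n-k)+(n-k')-2$.

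{\rm (ii)} Suppose that $k=n$, or that $\mu=(n-k)+(n-k')-2>0$. Then, for any
decomposition of $\Ld$ into invariant direct summands, some nonzero element of
$G$ acts as the translation by a vector in the real span of one summand.
\end{lemma}

\begin{proof}
Choose the $\ell_i$ so that each vanishes on all summands but one. Let $E$ be
the family of the $q_i$. By Lemma~\ref{basic}(i), $N(E)\le n-\mu$.

Let $I$ index a union of bases of the blocks. Intersecting zero spaces of the
blocks, we get a subgroup $H$ of codimension at most $|I|-\eps(E)$ on which the
$q_i$, $i\in I$, vanish. The map $(\ell_i)_{i\in I}:T\to(\R/\Z)^I$ has
connected fibres, and $H$ preserves one of them, say $T'$. By
Lemma~\ref{basic}(iv),
\begin{equation}\label{count}
k-|I|+\eps(E)\le\dim H\le\dim T'=n-|I|,
\end{equation}
so $\eps(E)\le n-k$. If $\mu>0$, then $E$ has a block. A regular zero would
then be nonzero, which is excluded by Lemma~\ref{basic}(ii). Proposition
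\ref{key} gives $k<n$ and
$$k'\le N(E)+\eps(E)-2\le(n-\mu)+(n-k)-2.$$
This proves (i).

Under either hypothesis of (ii) we have $N(E)=n-\mu$ and $\eps(E)=n-k$. (If
$k=n$ there are no blocks.) So the $q_i$ satisfy exactly the same relations as
the $\ell_i$ modulo $2X$, and $\dim H=\dim T'\ge1$ by (\ref{count}). The action
of $H$ on $T'$ is reduced by Lemma~\ref{basic}(iii),(iv). Hence, by (i), the
lattice $\Ld'$ of $T'$ is diagonal for $H$. Choose a basis $v_l$, $l\notin I$,
of $\Ld'$ consisting of $H$-eigenvectors, each lying in one summand. By
(\ref{circle}) we can place the origin in $T'$ so that $h\in H$ acts on $T$ by
$x\mapsto hx+t(h)$, where
$$t:H\longrightarrow\tfrac12\Ld'/\Ld'$$
is a homomorphism. It is injective by freeness, hence bijective.

We define $H$-eigenvectors $z_1,\dots,z_n$, each in the span of one summand and
congruent modulo $\Ld$ to a vector $u_l\in\frac12\Ld'$. For $l\notin I$ put
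$z_l=u_l=\frac12v_l$. For $i\in I$ choose $w_i$ in the summand corresponding to
$\ell_i$, with $\ell_{i'}(w_i)=\delta_{ii'}$ for $i'\in I$. Let $z_i$ be its
component of type $a_i|_H$, and put $u_i=z_i-w_i$. Then $u_i$ lies in the span
of $\Ld'$, has no component of type $a_i|_H$, and satisfies
$(h-(-1)^{a_i(h)})u_i\in\Ld'$ for all $h\in H$. Therefore
$u_i\in\frac12\Ld'$.

Let $b_l\in H^*$ be the type of $z_l$, and let $h_l=t^{-1}(u_l)$. For any set
$S$ of indices, $h$ displaces the point $\frac12\sum_{l\in S}z_l$ by
$t(h)+\sum_{l\in S}b_l(h)u_l$. Since the action is free, the endomorphism
$$h\longmapsto h+\sum_{l\in S}b_l(h)h_l$$
of $H$ is invertible. Thus all principal minors of the matrix
$Id+(b_{l'}(h_l))_{l,l'}$ over $\F_2$ equal $1$. Draw an arrow $l\to l'$ when
$b_{l'}(h_l)=1$. There is no directed cycle, because a shortest one would give
a vanishing principal minor. Since $h_l\neq0$ for $l\notin I$, we can therefore
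choose $h=h_{l_0}\ne0$ such that $b_l(h)=0$ whenever $h_l\ne0$. In particular
the linear part of $h$ is trivial on $\Ld'$. The types of $G$ on $\Ld'$ are the
$a_l$, $l\notin I$, so these vanish at $h$.

Suppose $a_i(h)=1$ for some $i\in I$. Then $h_i=0$, so $z_i\in\Ld$. We have
$\ell_l(z_i)=\delta_{li}$ for all $l$: by construction if $l\in I$, and because
$a_l(h)\ne a_i(h)$ if $l\notin I$. So $\ell_i$ occurs in no relation modulo
$2X$. This is impossible, as $q_i$ lies in a circuit. Hence $h$ is the
translation by $z_{l_0}$.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.}
Put $G=\Z_2^{\,k}$, $c=n-k$ and $\delta=\delta(\Ld)$, and take a counterexample
with $c$ minimal. Let $T_1\subseteq T$ be a minimal invariant subtorus, with
direction $V_1$, lattice $\Ld_1=\Ld\cap V_1$ and codimension $j$. By
Lemma~\ref{basic}, the action on $T_1$ is reduced and $j\le c$. The kernel of
$G$ on $V_1$ acts faithfully on $V/V_1$, so its rank $\kappa$ is at most $j$.
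Put $\mu_1=\mu(\Ld_1)$. By (\ref{dmu}), $\delta\le j+\mu_1$. We claim that
\begin{equation}\label{tight}
\kappa=j,\qquad\delta=j+\mu_1,\qquad\text{and either }\ \mu_1=2c-j-2>0\
\text{ or }\ j=c.
\end{equation}

If $\mu_1>0$, Lemma~\ref{transl}(i) applied to $T_1$ gives
$$2c-2\le\delta\le j+\mu_1\le j+(c-j)+(c-j+\kappa)-2\le2c-2,$$
and (\ref{tight}) follows. If $\mu_1=0$, then
$\max\{1,2c-2\}\le\delta\le j\le c$, so $\delta=j=c\le2$ and
$\dim T_1=k\ge1$. By Lemma~\ref{transl}(ii), $\kappa\ge1$. It remains to
exclude $c=2$, $\kappa=1$. In that case we add to $V_1$ a rational eigenline on
which the kernel acts non-trivially. This gives an invariant subtorus of
dimension $k+1$ with a faithful lattice. That lattice is diagonal by the
minimality of $c$, so $\delta\le1$, a contradiction. The claim is proved.

Since $\kappa=j$, we have $V=V_1\oplus\R e_1\oplus\dots\oplus\R e_j$, where the
$e_i\in\Ld$ are primitive eigenvectors, and the holonomy contains the
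reflection in each $e_i$. Put
$$\widetilde\Ld=\Ld_1\oplus\Z e_1\oplus\dots\oplus\Z e_j,\qquad
C=\Ld/\widetilde\Ld.$$
Applying the reflections, we see that projection along $V_1$ embeds $C$ in
$\bigoplus_i\frac12\Z e_i/\Z e_i$. If some $\frac12e_i$ were not in the image,
then $\Ld_1\oplus\Z e_i$ would be primitive, and (\ref{dmu}) would give
$\delta\le\mu_1+j-1$. Hence the embedding is onto.

The subgroup $C$ is central in $\widetilde G=\G/\widetilde\Ld$. The stabilizer
in $\G$ of an affine subspace covering $T_1$ maps onto a complement of $C$. So
$\widetilde G\simeq G\times C$ is elementary abelian of rank $k+j$. It acts
freely on $V/\widetilde\Ld$, and its linear image has rank $k$. This action is
reduced. Indeed, the forms belonging to $\Ld_1$ restrict on $G$ to those of
$T_1$, while the type of each $e_i$ occurs only once and its form is nonzero on
$C$.

By (\ref{tight}), Lemma~\ref{transl}(ii) applies to $\widetilde G$. The
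translations in $\widetilde G$ are the elements of $C$, so some nonzero class
in $C$ is represented by a vector of $\Ld\cap V_1$ or of some $\Ld\cap\R e_i$.
But these groups lie in $\widetilde\Ld$, a contradiction. \qed

\medskip

For $k=n-1$ we recover \cite[Theorem 3.1]{RS}. The eigenbasis is then
orthogonal, because two equal types would put $-Id$ in the holonomy group. To
state some further consequences, let
$$B_m=\Z^m+\Z(\tfrac12,\dots,\tfrac12).$$

\begin{cor}\label{cons}
Let $\G$ be as in Theorem~\ref{main}, with $c=n-k\ge2$.

{\rm (i)} Every holonomy element satisfies $r(g)\le2c-3$.

{\rm (ii)} There are invariant lattices $\Ld\subseteq\Ld'\supseteq L$ in $V$,
with $L$ diagonal and $[\Ld':\Ld]\,[\Ld':L]\le(4c)^{2c}$.

{\rm (iii)} If $c=2$ and $\Ld$ is not diagonal, then $\Ld$ is the direct sum of
a diagonal lattice and one copy of $B_m$ or its dual, on whose $m\ge2$
coordinate axes the holonomy acts with distinct types.
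\end{cor}

\begin{proof}
Part (i) follows from (\ref{rg}).

(ii) Let $\Ld_2/\Ld_1$ be a largest diagonal subquotient, $p=\rank\Ld_1$ and
$p'=n-\rank\Ld_2$. Let $L_2$ be the sum of the isotypic projections of $\Ld_2$,
a diagonal lattice. We claim that $[L_2:\Ld_2]\le(2p)^p$, and may assume $p>0$.
Each vector in a suitable basis of $\Ld_2$ has at most $p+1$ isotypic
components, at most one of which lies outside the span of $\Ld_1$. A given type
can be separated from at least half of any set of other types by one projection
$\frac12(Id\pm g)$. Thus $1+\lfloor\log_2p\rfloor$ such projections isolate any
component. So $L_2\subseteq\Ld_2+\frac1d\Ld_1$ with $d\le2p$, which proves the
claim.

Put $\Ld'=\Ld+L_2$. It contains $L_2$ as a primitive sublattice of corank $p'$.
The claim, applied to the dual of $\Ld'$, gives a diagonal $L\subseteq\Ld'$ of
index at most $(2p')^{p'}$. Finally, $p+p'<2c$.

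(iii) After dualizing if necessary, $\Ld$ has a primitive diagonal sublattice
$\Ld_2$ of corank one. As in the proof of Lemma~\ref{transl},
$\Ld=\Ld_2+\Z(z+u)$, where $z$ is an eigenvector and $u\in\frac12\Ld_2$ has no
component of the type of $z$. In each isotypic sublattice of $\Ld_2$ choose a
basis in which the component of $2u$ is congruent modulo $2$ to zero or to a
basis vector. These basis vectors and $2z$ are the axes of $B_m$.
\end{proof}

\section{Families of Reducible Quadratic Forms}\label{forms}

In this section we prove Proposition~\ref{key}. For a family $S$ of nonzero
forms, let $U(S)\subseteq G^*$ be the span of all factors of its members, and
let $U(S)^\perp\subseteq G$ be their common kernel. In a reduced family every
nonempty relation involves at least three types, as one sees by adding up the
members of equal type.

An {\it ear} on $S$ is a family $P$ which is a circuit modulo the span of $S$
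and whose sum is not zero. Thus $N(S\cup P)=N(S)+|P|-1$. If $S$ is a nonempty
proper subfamily of a connected family $E$, then $E\smallsetminus S$ contains
an ear on $S$, since otherwise the spans of $S$ and $E\smallsetminus S$ would
intersect trivially.

\begin{lemma}\label{ear}
Let $P$ be an ear on $S$ with $p$ members. Then $U(S\cup P)/U(S)$ has dimension
at most $p-1$, and it has a basis consisting of factors of distinct members of
$P$.
\end{lemma}

\begin{proof}
The factors of the members of $P$ define a linear map $\phi:G\to\F_2^{2p}$. The
sum $f$ of $P$ is the pull-back of the hyperbolic form $\sum x_iy_i$. Put
$Z=\phi(U(S)^\perp)$, so that $Z^*=U(S\cup P)/U(S)$. Since $f$ lies in the span
of $S$, it is invariant under translation by $U(S)^\perp$. Hence $Z$ is totally
singular, and $\phi(G)$ lies in its orthogonal space $Z^\perp$. If $\dim Z=p$,
then $Z^\perp=Z$ and $f=0$. So $\dim Z\le p-1$.

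Take a maximal set of coordinates, with distinct indices, which are independent
on $Z$. Exchanging some $x_i$ and $y_i$, we may call them $x_i$, $i\in P'$.
Suppose they all vanish at $z\in Z$. By maximality, so do all coordinates with
index outside $P'$. Then the scalar product with $z$ is a combination of the
$x_i$, $i\in P'$, and it vanishes on $Z$. Thus $z=0$, and the chosen
coordinates are a basis of $Z^*$.
\end{proof}

Adding ears one at a time, we obtain
\begin{equation}\label{mono}
\dim U(E)-N(E)\le\dim U(S)-N(S)
\end{equation}
for $E$ connected and $\emptyset\ne S\subseteq E$. In particular
$\dim U(E)\le N(E)+1$.

\begin{lemma}\label{circuit}
If $\alpha_1\beta_1+\dots+\alpha_p\beta_p=0$ and the types $\alpha_i+\beta_i$
are not all equal, then the common kernel of some $p-2$ of the factors is a
zero space of all the $\alpha_i\beta_i$.
\end{lemma}

\begin{proof}
With $\phi$ as above, $\phi(G)$ lies in a totally singular subspace of
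dimension $p$. By the last paragraph of the previous proof, we may assume that
this subspace is a graph $y=Ax$. Then $A$ is symmetric with zero diagonal. If
all its other entries were $1$, every type would be $x_1+\dots+x_p$. So
$A_{ii'}=0$ for some $i\ne i'$, and the equations $x_l=0$, $l\ne i,i'$, imply
$y_i=y_{i'}=0$.
\end{proof}

\begin{lemma}\label{extend}
Let $S$ be a reduced block and $Y\subseteq S$ a circuit. Then $S$ has a zero
space $H$ of codimension at most $N(S)-1$ with
$H\cap U(Y)^\perp=U(S)^\perp$. In particular $\eps(S)\ge1$.
\end{lemma}

\begin{proof}
For $S=Y$ this is Lemma~\ref{circuit}. When an ear with $p$ members is added,
intersect $H$ with the kernels of factors of $p-1$ distinct members, including
those given by Lemma~\ref{ear}. The last member then vanishes too.
\end{proof}

\begin{lemma}\label{two}
A reduced block $S$ with $\eps(S)=1$ has at most $N(S)+2$ members.
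\end{lemma}

\begin{proof}
Let $Q$ be the span of $S$. We first show that the space of linear syzygies,
the kernel of $G^*\otimes Q\to\mathrm{Sym}^3G^*$, has dimension $r\le2$. We
work in the polynomial ring $R=\mathrm{Sym}\,G^*\otimes\overline{\F}_2$. The
zero set of $Q$ is a union of subspaces defined over $\F_2$, so $Q$ generates
an ideal of height $d=N(S)-1$. Choose a basis $f_1,\dots,f_d,f$ of
$Q\otimes\overline{\F}_2$ such that $f_1,\dots,f_d$ is a regular sequence, and
let $J=(f_1,\dots,f_d)$.

A regular sequence of quadrics has no linear syzygies. So $r$ is the dimension
of the space $W$ of linear forms $w$ with $wf\in J$. Since $J$ is unmixed and
$f\notin J$, the ideal $J+(W)\subseteq J:f$ has height $d$. It therefore
contains a regular sequence of $r$ linear forms and $d-r$ quadrics, generating
an ideal $J'$. For $M=R/(J+(W))$ we have the standard graded isomorphisms
$$\Hom_R(M,R/J)(2d)\simeq\operatorname{Ext}^d_R(M,R)\simeq
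\Hom_R(M,R/J')(2d-r).$$
The map $1\mapsto f$ is a nonzero element of degree $2$ of $\Hom_R(M,R/J)$. So
$\Hom_R(M,R/J')$ is nonzero in degree $2-r$, and $r\le2$.

The derivation which squares each linear form over $\F_2$ sends a product $q$
of type $a$ to $aq$. Hence each relation $Y\subseteq S$ gives a linear syzygy
$\sum_{q\in Y}a_q\otimes q$, where $a_q$ is the type of $q$. If
$|S|\ge N(S)+3$, choose a subfamily whose space of relations has dimension
exactly three. It contains a nonempty relation $Y$ whose syzygy is zero. For
each affine function $\theta$ on $G^*$, the set $\{q\in Y:\theta(a_q)=1\}$ is
then a relation. So $Y$ splits into two nonempty relations with no type in
common, and has at least six types. Their affine span has dimension at least
three. The functions $\theta$ now give four independent relations, a
contradiction.
\end{proof}

The next two lemmas produce regular zeros.

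\begin{lemma}\label{one}
Let $S$ be a reduced block with $\eps(S)=1$. If the restriction of $U(S)$ to a
subgroup $G'$ has dimension at least $N(S)$, then $G'$ contains a regular zero
of $S$.
\end{lemma}

\begin{proof}
By Lemma~\ref{extend} and a dimension count in $G/U(S)^\perp$, each circuit is
met by some zero of $S$ in $G'$. This suffices if $S$ is a circuit. Otherwise,
by Lemma~\ref{two}, $S$ has exactly three nonempty relations. Being connected,
it is the disjoint union of three nonempty parts, and these relations are the
unions of two parts. So a zero is regular if it meets two parts.

Take a zero $g\in G'$ which meets some part, and a zero $g'\in G'$ which meets
the union of the other two. If neither is regular, each of them annihilates all
factors outside the one part it meets. Then $g+g'$ is a zero meeting two parts.
\end{proof}

\begin{lemma}\label{full}
A reduced block $S$ with $\dim U(S)=N(S)+1$ and $\eps(S)\le2$ has a regular
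zero.
\end{lemma}

\begin{proof}
Let $Q$ be the span of $S$. Call a nonzero $x\in G^*$ a {\it center} if the
multiples of $x$ in $Q$ form a space of dimension at least three. On the common
kernel of two distinct centers, $Q$ would restrict to a space of dimension at
most $N(S)-5$, giving a zero space of codimension at most $N(S)-3$. So there is
at most one center.

For a subspace $F\subseteq Q$, let $\widehat F$ be the set of all nonzero
products of linear forms lying in $F$. Call $F$ {\it admissible} if
$\widehat F$ is nonempty, connected and spans $F$. The space $Q$ is admissible,
and $U(\widehat Q)=U(S)$. By (\ref{mono}), every admissible $F$ satisfies
$\dim U(\widehat F)=\dim F+1$.

Call a zero $g$ of $F$ {\it good} if it meets every nonempty relation in
$\widehat F$ whose members have distinct types. Since $S$ is reduced, a good
zero of $Q$ is a regular zero of $S$. We construct one by enlarging $F$. Start
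with the line $F$ spanned by a product $xy$, where $x$ is the center if there
is one, and with $x(g)=1$, $y(g)=0$. We shall change $g$ only by elements of
$U(\widehat F)^\perp$, so $x(g)=1$ throughout.

Let $F\ne Q$ be admissible, with a good zero $g$. Choose an ear
$P\subseteq\widehat Q\smallsetminus\widehat F$ on $\widehat F$ with the least
number $p$ of members. Then $p\ge2$, the span $F'$ of $F$ and $P$ is
admissible, and $\dim U(\widehat{F'})/U(\widehat F)=p-1$.

{\it Case $p\ge3$.} We claim that $\widehat{F'}=\widehat F\cup P$. Any other
member $q$ would give a partition $P=P'\sqcup P''$ into nonempty sets such that
$P'\cup\{q\}$ and $P''\cup\{q\}$ are circuits modulo $F$. One of these, say the
first, has nonzero sum and is an ear. By minimality $|P''|=1$. But then the
second is an ear with two members, a contradiction. It follows that the members
of $P$ have distinct types, since the sum of two of the same type would be such
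a $q$. Also, a relation in $\widehat{F'}$ contains all of $P$ or none of it. So
it suffices to find a zero in $g+U(\widehat F)^\perp$ which meets $P$.

By Lemma~\ref{ear}, this coset contains a zero $g'$ of $p-1$ members of $P$,
hence of $F'$. Suppose $g'$ does not meet $P$, so that $\phi(g')=0$ in the
notation of that lemma. As $\dim Z=p-1$, on $Z^\perp$ we have
$\sum x_iy_i=\xi\eta$, where $\xi,\eta$ are linear forms with common kernel
$Z$. Lemma~\ref{circuit}, applied to this identity with $p+1$ terms on the
$(p+1)$-dimensional space $Z^\perp$, gives a zero space of dimension at least
two. One of $\xi,\eta$ vanishes on it, so it contains a nonzero vector
$\phi(g'')$ with $g''\in U(\widehat F)^\perp$. Then $g'+g''$ is the required
zero.

{\it Case $p=2$.} Write $U(\widehat{F'})=U(\widehat F)\oplus\langle w\rangle$.
The members of $\widehat{F'}\smallsetminus\widehat F$, which we call new, are
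congruent modulo $F$. So they have the same terms involving $w$, and a relation
contains an even number of them. If these terms include $w^2$, all new forms
have the same type, namely the coefficient of $w$. Then any zero of $F'$ in
$g+U(\widehat F)^\perp$ is good, and one exists by Lemma~\ref{ear}.

Otherwise, after changing $w$, the new forms are $b(w+u)$, where
$b\in U(\widehat F)$ is fixed and $u$ runs over $W=\{u:bu\in F\}$. If $b(g)=1$,
then $W$ vanishes at $g$. We arrange that $w(g)=0$, and obtain a zero meeting
every new form. If $b(g)=0$, then $b$ is not a center, so $\dim W\le1$ and
there are at most two new forms. We arrange that $w(g)=1$, and obtain a zero
meeting $bw$. In both cases the zero is good.
\end{proof}

\noindent{\it Proof of Proposition \ref{key}.}
Let $S_1,\dots,S_s$ be the blocks, $N_i=N(S_i)$ and $U=\sum U(S_i)$. By
Lemma~\ref{extend}, $\eps(E)\ge s\ge1$. Assume that the types span a space of
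dimension at least $N(E)+\eps(E)-1$. We shall find a regular zero.

We first remove the members outside the blocks, one at a time, each time
restricting to the kernel of one factor. This can be done so that the span of
$U$ and the remaining types loses at most one dimension. Indeed, let
$\alpha\beta$ be the member to be removed, and let $W$ be the span of $U$ and
the other remaining types. If $\alpha+\beta\in W$, either factor will do.
Otherwise one factor is not in $W$, and restriction to its kernel is injective
on $W$.

We arrive at a subgroup $G'$ on which all members outside the blocks vanish,
and
$$\sum N_i+\eps(E)-1\le\dim U|_{G'}\le\sum\dim U(S_i)\le\sum N_i+s.$$
Let $G_i\subseteq G'$ be the common kernel of the $U(S_l)$, $l\ne i$. If
$\eps(E)=s$, then $\eps(S_i)=1$ and $\dim U(S_i)|_{G_i}\ge N_i$ for all $i$. If
$\eps(E)=s+1$, then $\eps(S_i)\le2$ and
$\dim U(S_i)|_{G_i}=\dim U(S_i)=N_i+1$ for all $i$. By Lemma~\ref{one} or
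Lemma~\ref{full}, each $G_i$ contains a regular zero of $S_i$. The sum of these
elements is a regular zero of $E$. \qed

\section{Examples}\label{examples}

For $k<n$, let $\delta(n,k)$ be the largest defect of the lattice of an
$n$-dimensional Bieberbach group with holonomy group $\Z_2^{\,k}$.

\begin{theorem}\label{sharp}
If $c\ge2$ and $n\ge5c-7$, then $\delta(n,n-c)=2c-3$. Moreover, some Bieberbach
group of dimension $n$ with holonomy group $\Z_2^{\,n-c}$ has a holonomy
element with $r(g)=2c-3$.
\end{theorem}

The examples are assembled from small pieces. Take linear forms $\alpha_i,a_i$,
$1\le i\le m$, on $\F_2^b$, and a subspace $C\subseteq\F_2^m$ containing all
values of the map $(\alpha_i(\alpha_i+a_i))_i$. Let $\Ld_C\subseteq\Z^m$ be the
preimage of $C$, and let $\Delta$ be the group of all maps of $\R^m$ of the
form
$$x_i\longmapsto(-1)^{a_i(g)}x_i+\tfrac12\alpha_i(g)+n_i,\qquad
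g\in\F_2^b,\quad n_i\in\Z.$$
The square of each such map lies in $\Ld_C$. So $\Delta/\Ld_C$ is elementary
abelian, and we fix a splitting
$\Delta/\Ld_C\simeq\F_2^b\times(\F_2^m/C)$. This group acts on $\R^m/\Ld_C$. We
call the second component of an element its {\it output}. Note that $r(g)$ is
the rank of the map
\begin{equation}\label{rank}
C\longrightarrow\F_2^m/C,\qquad(v_i)\longmapsto(a_i(g)v_i).
\end{equation}

In piece I we take $b=4$, with coordinates $y,x,u,w$, the five forms
$$xy,\quad x(y+u),\quad xu,\quad u(x+w),\quad uw,$$
and $C=\{v:v_1+v_2+v_3=v_3+v_4+v_5=0\}$. The {\it input} of an element is
$(x+y,u+w)$. In pieces II, III and IV we take $b=m$ and $\alpha_i=0$, the $a_i$
are the coordinates of $\F_2^b$, and the input is $(a_i)_i$. The remaining data
are in the following table.

\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
piece & $m$ & $C$ & rank of group & input & output \\
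\hline
I   & 5 & as above    & 6 & $\F_2^2$ & $\F_2^2$ \\
II  & 2 & $\{00,11\}$ & 3 & $\F_2^2$ & $\F_2$ \\
III & 1 & $0$         & 2 & $\F_2$   & $\F_2$ \\
IV  & 1 & $\F_2$      & 1 & $\F_2$   & $0$ \\
\hline
\end{tabular}
\end{center}
\medskip

\noindent In each piece the input map is onto, and the following hold.
\begin{itemize}
\item[(a)] A nonzero element with zero input has no fixed point.
\item[(b)] An element with trivial linear part has zero input, and it is zero
if its output is zero.
\end{itemize}
For II, III and IV this is clear. In piece I, zero input turns the first and
last forms into $x^2$ and $u^2$, which gives (a). The five types span
$\langle y,x,u,w\rangle$, which gives (b).

\medskip
\noindent{\it Proof of Theorem \ref{sharp}.}
By Theorem~\ref{main} and (\ref{rg}), only the last assertion needs proof.

Let $c=2$. Take a GHW group $\G'$ with diagonal lattice $\Z^{n-1}$, and let
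$\G$ be generated by $\G'\times\Z$ and the translation by
$(\frac12,\dots,\frac12)$. The last coordinate defines a homomorphism
$\G\to\frac12\Z$ with kernel $\G'$, so $\G$ is torsion-free. Its holonomy group
is $\Z_2^{\,n-2}$, its lattice is $B_n$, and $r(g)=1$ for all $g\ne0$.

Let $c\ge3$ and $l=n-(5c-7)$. Arrange in a row $c-2$ pieces I, one piece II,
$l$ pieces III and one piece IV. The product of their tori has dimension $n$.
In the product of their groups, let $G$ be the subgroup on which the first
input is zero and every other input equals the preceding output. Its rank is
$4(c-2)+1+l=n-c$. Applying (a) from left to right shows that $G$ acts freely.
By (b), a translation in $G$ has all inputs zero, hence all outputs zero, and
so it is trivial. Thus we have a Bieberbach group with holonomy group $G$.

Choose $g\in G$ with $y=x=u=w=1$ in every piece I, so that the inputs of these
pieces are zero, and with output $(1,0)$ in the last of them. In each piece I
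the types take the values $(0,1,0,1,0)$, and the map (\ref{rank}) has rank two.
In piece II it has rank one. Hence $r(g)=2(c-2)+1$. \qed

\begin{remark}
Let $n\ge4$, and in the case $c=2$ above take for $\G'$ the group $\G_{n-1}$ of
\cite[Section 6]{RS}. Its types are distinct and nonzero. Then the only
invariant subspaces for $\G$ are the coordinate subspaces. Hence its lattice
$B_n$ is indecomposable and has no diagonal quotient of rank two. So in
Theorem~\ref{main} subquotients cannot be replaced by direct summands or by
quotients, whatever function of $n-k$ is taken as the bound.
\end{remark}

\section{Holonomy Groups of Smaller Rank}\label{smaller}

We now consider $\delta(n,k)$ outside the range of Theorem~\ref{sharp}. The
bound of Theorem~\ref{main} remains asymptotically sharp down to $k=2n/3$,
where a second bound takes over.

\begin{theorem}\label{range}
We have $\delta(n,k)\le\min\{2(n-k),\,n-k/2\}$ for all $k<n$. Moreover,
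uniformly for $\log_2n+2\le k<n$,
$$\delta(n,k)=\min\{2(n-k),\,n-k/2\}-O\bigl(n/(\log n)^{1/4}\bigr).$$
\end{theorem}

We need a lattice which is far from diagonal although the action on it is
almost trivial modulo $2$.

\begin{lemma}\label{deep}
For each $h\ge1$ there are a $\Z_2^{\,h}$-lattice $L$ of rank $2^h$, in which
every type occurs once, and an integer $\eta=O(2^hh^{-1/4})$, such that the
invariants of $L/2L$ have codimension at most $\eta$ and every diagonal
subquotient of $L$ has rank at most $\eta$.
\end{lemma}

\begin{proof}
The $\Q$-valued functions on $\{0,1\}^h$ have the basis
$x_S=\prod_{i\in S}x_i$, $S\subseteq\{1,\dots,h\}$. Let the $i$-th generator of
$\Z_2^{\,h}$ act as multiplication by $1-2x_i$. Every type occurs once, and the
invariant subspaces are the ideals. Put $w=\lceil h^{1/4}\rceil$ and
$$L=\bigoplus_S\Z\,2^{\lfloor|S|/w\rfloor}x_S.$$
This lattice is invariant. Its basis vectors with $|S|\not\equiv-1\pmod w$ are
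fixed modulo $2L$. By the unimodality of the binomial coefficients, the number
of the others is $O(2^h/w+2^h/\sqrt h)$.

Using the $2$-adic absolute value, put
$\|\sum c_Sx_S\|=\max_S|c_S|_2\,2^{|S|/w}$. Then $\|v\|<2$ if and only if an
odd multiple of $v$ lies in $L$. The {\it leading set} of $v\ne0$ is the
lexicographically greatest $S$ at which the maximum is attained. If $v$ has
leading set $S$ and $S'\cap S=\emptyset$, then $x_{S'}v$ has leading set
$S\cup S'$ and norm $2^{|S'|/w}\|v\|$. The number of leading sets occurring in
a subspace is its dimension, because vectors with distinct leading sets are
independent and the projection onto those coordinates is injective.

Let $V_1\subseteq V_2$ be ideals with $(L\cap V_2)/(L\cap V_1)$ diagonal, so
that this lattice is stable under the $x_i$. Its rank is the size of the family
$\mathcal A$ of leading sets occurring in $V_2$ but not in $V_1$. Let
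$S\in\mathcal A$, and choose $v\in L\cap V_2$ with leading set $S$ and
$\|v\|\ge1$. If $S'$ is disjoint from $S$ and $|S'|\ge w$, then
$\|x_{S'}v\|\ge2$ and $x_{S'}v\in L+V_1$. So $S\cup S'$ is a leading set of
$V_1$. Thus $\mathcal A$ contains no chain of $w+1$ sets, and is a union of $w$
antichains. By Sperner's theorem,
$|\mathcal A|\le w\binom h{\lfloor h/2\rfloor}=O(2^hh^{-1/4})$.
\end{proof}

\noindent{\it Proof of Theorem \ref{range}.}
Choose $k$ of the $\ell_i$ with independent types. They map $\Ld$ onto a
lattice in $\R^k$ invariant under all sign changes. After rescaling the
coordinates, it is $\Ld_C$ for some $C\subseteq\F_2^k$. Choose a set $I$ of
coordinates onto which $C$ projects isomorphically. The projection
$\Ld_C\to\Z^I$ is onto, and its kernel consists of all even vectors supported
outside $I$. Both lattices are diagonal, and one has rank at least $k/2$.
Together with Theorem~\ref{main} this gives the upper bound.

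For the lower bound apply Lemma~\ref{deep} with $h=\lceil\log_2n\rceil$, and
put $m=n-k-1$. If $m\le\eta$ there is nothing to prove. Otherwise put
$$p=\min\{m-\eta,\,\lfloor(k-h+1)/2\rfloor\}\ge1,\qquad l=k-h-2p+1\ge0.$$
Let $\Z_2^{\,h}$ act on an $(h+1)$-torus $T_0$ with a GHW manifold as quotient.
As $2^h\ge m+h+1$, the lattice $L$ has a quotient lattice $L'$ of rank $m$
having no type in common with $T_0$. The invariants of $L'/2L'$ have dimension
at least $m-\eta$. So the linear action of $\Z_2^{\,h}$ on the torus $T'$ of
$L'$ commutes with a group $\F_2^p$ of translations. We regard the action of
$\Z_2^{\,h}\times\F_2^p$ on $T_0\times T'$ as a piece with no input and with
output in $\F_2^p$. It satisfies (a) and (b).

Attach successively $p-1$ pieces II, each taking as input two output
coordinates not used before. One output coordinate remains, and to it we attach
a row of $l$ pieces III and one piece IV. As in Section~\ref{examples} we
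obtain a Bieberbach group. Its holonomy group has rank $h+p+(p-1)+l=k$, and its
dimension is $(h+1)+m+2(p-1)+l+1=n$.

No two of the factors $T_0$, $T'$ and the attached tori share a type. Hence a
diagonal subquotient of the lattice is a direct sum of diagonal subquotients of
the lattices of the factors. As the lattice of a piece II is not diagonal, its
rank is at most
$$(h+1)+\eta+(p-1)+l+1=k-p+\eta+2.$$
Thus $\delta(n,k)\ge n-k+p-\eta-2$. Since
$p=\min\{n-k,\,k/2\}-O(\eta+h)$, the theorem follows. \qed

\bigskip
\noindent{\bf Open problems:}

\begin{itemize}
\item[{\bf 1.}] What is the exact value of $\delta(n,k)$ for $k<(4n-7)/5$? In
particular, is $5c-7$ the least dimension in which the defect $2c-3$ occurs
with $n-k=c$?
\item[{\bf 2.}] What is the true order of growth of the index in
Corollary~\ref{cons}(ii)?
\item[{\bf 3.}] Is there an analogue of Theorem~\ref{main} for holonomy
$\Z_p^{\,k}$, $p$ an odd prime, with direct sums of irreducible lattices in
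place of diagonal ones?
\end{itemize}

\end{document}
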